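\documentclass[11pt, a4paper,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\title[The Soergel-like category of a cyclic group]{A short proof of the structure theorem for the Soergel-like category of a cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gobet and Thiel attached a category of graded bimodules to each complex reflection group of rank one, classified its indecomposable objects and found a presentation of its split Grothendieck ring. We derive their theorem from one change of basis in a free module of rank two. We also give a short proof of their semisimplicity criterion, which shows that the criterion is necessary as well as sufficient.
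\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short and elementary proof of the theorem of Gobet and Thiel \cite{GT} describing Soergel-like bimodules for finite cyclic groups.

Soergel \cite{S} realized the Hecke algebra of a Coxeter group as the split Grothendieck ring of a category of graded bimodules over a polynomial ring. Up to a shift, the generator attached to a simple reflection $s$ is the ring $\cO(e,s)$ of regular functions on the union of the graphs of the identity $e$ and of $s$. This ring is defined for a reflection of any order, so it offers one way of extending the theory to complex reflection groups. Another approach, for the groups $G(M,M,N)$, is proposed in \cite{LTV}.

Gobet and Thiel treated the case of rank one. Let $s$ be a reflection of $\C$ of order $d>2$ and let $W=\langle s\rangle$. Denote by $\cB_W$ the additive, monoidal, Karoubian category generated by the grading shifts of $\cO(e,s)$, and by $A_W$ its split Grothendieck ring; definitions are recalled in Section~\ref{sec:bim}. Their main result \cite[Theorem 1.1]{GT} is the following (see Theorem~\ref{classif} and Proposition~\ref{pres} below).

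\begin{thm}[Structure of $\cB_W$ and $A_W$]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The nonempty cyclically connected subsets of $W$ parametrize the indecomposable objects of $\cB_W$, taken up to isomorphism and shift. The $\Z[v,v^{-1}]$--algebra $A_W$ is free of rank $d(d-1)+1$ as a module.
\item With $C_0:=1$, this algebra is presented by generators $s,C_1,\dots,C_{d-1}$ and relations
\begin{equation}\label{rels}
\begin{cases}
s^d=1,\\
C_iC_j=C_jC_i,\quad sC_i=C_is & \text{for all } i,j,\\
C_1C_i=C_{i+1}+sC_{i-1} & \text{for } 1\leq i\leq d-2,\\
C_1C_{d-1}=(v+v^{-1})C_{d-1},\\
sC_{d-1}=C_{d-1}.
\end{cases}
\end{equation}
It is commutative and contains the group algebra of $W$.
\end{enumerate}
\end{thm}

Write $R=\C[X]$, and $\cO(A)$ for the $R$--bimodule of regular functions on the union of the graphs of the elements of $A\subseteq W$. As in \cite{GT}, the theorem rests on the decomposition
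\begin{equation}\label{key}
\cO(e,s)\otimes_R\cO(A)\cong\cO(A\cup sA)\oplus\cO(A\cap sA)[-2]
\end{equation}
for cyclically connected $A$. Its formulation by union and intersection is taken from Soergel's result for dihedral groups \cite[Proposition 4.6]{S}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. There, two recursively defined families of polynomials in three variables are used to construct a map from each summand into the tensor product. Both maps are shown to be injective, and ranks are compared \cite[3.2--3.6]{GT}. The case $A=W$ is handled through the ring of invariants \cite[3.7, 3.8]{GT}.

Here we write down generators and relations for the left-hand side of \eqref{key} as a $\C[X,Y]$--module. If $P_A$ denotes the equation of the union of graphs, suitably normalized, then the matrix of relations is
$$\begin{pmatrix} P_A & q\\ 0 & P_{sA}\end{pmatrix},\qquad\text{with $q$ proportional to } \frac{P_{sA}-P_A}{X}.$$
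For $A=W$ this matrix is diagonal. Otherwise $P_A$ and $P_{sA}$ differ in a single linear factor, so $q$ is their greatest common divisor $P_{A\cap sA}$, up to a nonzero scalar. Using $q$ as a pivot leaves the greatest common divisor and the least common multiple $P_{A\cup sA}$, which is \eqref{key}. No recursion, injectivity argument or rank count is needed. We also dispense with the right-handed version of \eqref{key} and with the decomposition of general products $\cO(A)\otimes_R\cO(A')$ \cite[3.9, 3.10]{GT}. The only result we quote is the Krull--Schmidt theorem.

The polynomials $P_A$ also define the permutation matrix factorizations of $X^d-Y^d$, whose fusion rules were computed by Brunner and Roggenkamp \cite{BR}; see also \cite{DRR}. Those rules are the counterpart of \eqref{key} in a category where $\cO(W)$ becomes zero. The idea of eliminating the middle variable of a tensor product and splitting the resulting module on two generators comes from that setting, and we claim no novelty for it. Our contribution is to apply it, in the triangular form above, to the graded category $\cB_W$.

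For $v\in\C^\times$, let $A_W^{\C}$ be the $\C$--algebra with presentation \eqref{rels}. The last section reproves \cite[Theorem 1.2]{GT}, which is the ``if'' part of the next statement.

\begin{thm}[Semisimplicity criterion]\label{thm:semi}
The algebra $A_W^{\C}$ is semisimple if and only if $v+v^{-1}$ is none of the numbers $2\cos\bigl(\frac{k\pi}{d}\bigr)$, $1\leq k\leq d-1$.
\end{thm}

\section{Bimodules of regular functions on graphs}\label{sec:bim}

The reflection $s$ acts on $V=\C$ by a primitive $d$-th root of unity $\zeta$. Let $R=\cO(V)=\C[X]$ and $S=\cO(V\times V)=\C[X,Y]$; all variables have degree $2$. We regard graded $R$--bimodules as graded $S$--modules, with $X$ giving the left action and $Y$ the right action. Morphisms have degree zero, and shifts are given by $M[n]_i=M_{i+n}$.

We shall use the Krull--Schmidt theorem in the following form \cite[Remark 1.3]{S}: a finitely generated graded $S$--module is a finite direct sum of indecomposable ones, and these are unique up to isomorphism and order.

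The reversed graph $\{(wy,y)\mid y\in V\}$ of $w=s^k$ is the line cut out by
$$L_w:=Y-\zeta^{-k}X.$$
For $A\subseteq W$, let $\cO(A)$ be the ring of regular functions on the union of the lines attached to the elements of $A$. A polynomial vanishes on the line $L_w=0$ exactly when $L_w$ divides it, and the $L_w$ are pairwise coprime. Hence
$$\cO(A)=S/(P_A),\qquad\text{where } P_A:=\prod_{w\in A}L_w.$$
In particular $\cO(\emptyset)=0$ and $\cO(e)=R$; we omit braces when listing the elements of $A$. Calling the middle variable $Z$, we have for $A,A'\subseteq W$ an isomorphism of graded $S$--modules
\begin{equation}\label{tensor}
\cO(A)\otimes_R\cO(A')\cong S[Z]\big/\bigl(P_A(X,Z),\,P_{A'}(Z,Y)\bigr).
\end{equation}
The definition of $P_A$ also gives
\begin{equation}\label{rotate}
P_A(\zeta^{-1}X,Y)=P_{sA}(X,Y)=\zeta^{-|A|}P_A(X,\zeta Y).
\end{equation}

\begin{lemma}\label{basic}
Let $A\subseteq W$ be nonempty and let $n\in\Z$.
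\begin{enumerate}
\item The bimodule $\cO(A)[n]$ is indecomposable, and its isomorphism class determines $A$ and $n$.
\item We have $\cO(s)\otimes_R\cO(A)\cong\cO(sA)\cong\cO(A)\otimes_R\cO(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An endomorphism of $\cO(A)$ sends the generator $1$ to a scalar, so $0$ and $1$ are the only idempotent endomorphisms. The annihilator $(P_A)$ of $\cO(A)[n]$ determines $A$, and its lowest nonzero degree is $-n$.

(2) In \eqref{tensor}, the linear relation says $Z=\zeta^{-1}X$ for the first product and $Z=\zeta Y$ for the second. Now apply \eqref{rotate}.
\end{proof}

\begin{definition}
The category $\cB_W$ is the full subcategory of graded $R$--bimodules whose objects are isomorphic to direct summands of finite direct sums of shifts of the tensor powers $\cO(e,s)^{\otimes_R n}$, $n\geq 0$. Its split Grothendieck ring $A_W$ is a $\Z[v,v^{-1}]$--algebra through $v\langle M\rangle=\langle M[1]\rangle$.
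\end{definition}

\begin{definition}
The \emph{cyclically connected} subsets of $W$ are the sets $\{s^i,s^{i+1},\dots,s^{i+j}\}$ with $0\leq i,j\leq d-1$.
\end{definition}

Let $A=\{s^i,\dots,s^{i+j}\}$ be such a set. If $j=d-1$, then $A=sA=W$. If $j\leq d-2$, then the elements $s^i,\dots,s^{i+j+1}$ are distinct, so
\begin{equation}\label{ends}
A\setminus sA=\{s^i\}\qquad\text{and}\qquad sA\setminus A=\{s^{i+j+1}\}.
\end{equation}
In the latter case $A$ determines $i$ and $j$, so there are $d(d-1)+1$ cyclically connected subsets. In both cases $A\cup sA$ is cyclically connected, and $A\cap sA$ is cyclically connected or empty.

\section{The indecomposable objects}

\begin{prop}[Multiplication by the generator]\label{decomp}
For every cyclically connected $A\subseteq W$, we have
$$\cO(e,s)\otimes_R\cO(A)\cong\cO(A\cup sA)\oplus\cO(A\cap sA)[-2]$$
as graded $R$--bimodules.
\end{prop}

\begin{proof}
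By \eqref{tensor}, the left-hand side is $F/fF$, where
$$F:=S[Z]\big/\bigl((Z-X)(Z-\zeta^{-1}X)\bigr)$$
and $f$ is the class of $P_A(Z,Y)$. The $S$--module $F$ is free with basis $1$ and $u:=Z-X$, so $fF$ is spanned over $S$ by $f$ and $fu$. These elements are
$$f=P_A+qu,\qquad fu=P_{sA}\,u,\qquad\text{where } q=\frac{P_{sA}-P_A}{(\zeta^{-1}-1)X}.$$
Indeed, in view of \eqref{rotate}, the two coefficients of $f$ are found by substituting $Z=X$ and $Z=\zeta^{-1}X$, and the formula for $fu$ follows from $Zu=\zeta^{-1}Xu$.

If $A=W$, then $q=0$. Thus $fF=SP_W\oplus SP_Wu$, and $F/fF\cong\cO(W)\oplus\cO(W)[-2]$ as required.

Otherwise, by \eqref{ends}, there are $a\neq b$ in $W$ such that
$$P_A=L_aP_{A\cap sA}\qquad\text{and}\qquad P_{sA}=L_bP_{A\cap sA}.$$
Since $L_b-L_a$ is a nonzero scalar multiple of $X$, we get $q=cP_{A\cap sA}$ with $c\in\C^\times$. Put $m:=L_a+cu$. This element has degree $2$, the pair $1,m$ is again a basis of $F$, and
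$$f=P_{A\cap sA}\,m,\qquad L_bf-c\,fu=L_aL_bP_{A\cap sA}=P_{A\cup sA}.$$
As $c\neq 0$, these two elements also span $fF$. Therefore
$$F/fF=(S\oplus Sm)\big/(SP_{A\cup sA}\oplus SP_{A\cap sA}\,m),$$
which is $\cO(A\cup sA)\oplus\cO(A\cap sA)[-2]$.
\end{proof}

\begin{remark}
For $A=\{e,s,\dots,s^i\}$ with $1\leq i\leq d-2$, one finds $c=-(1+\zeta^{-1}+\dots+\zeta^{-i})$. Then $-\zeta^im$ is the element used in \cite[Proposition 3.5]{GT}, so the splitting is the same as the one constructed there.
\end{remark}

\begin{thm}[Indecomposable objects of $\cB_W$]\label{classif}
The bimodules $\cO(A)[n]$, with $A\subseteq W$ cyclically connected and $n\in\Z$, form a complete list of pairwise non-isomorphic indecomposable objects of $\cB_W$. The $d(d-1)+1$ classes $\langle\cO(A)\rangle$ form a $\Z[v,v^{-1}]$--basis of $A_W$.
\end{thm}

\begin{proof}
The listed bimodules are indecomposable and pairwise non-isomorphic by Lemma~\ref{basic}(1). Applying Proposition~\ref{decomp} repeatedly, starting from $R=\cO(e)$, shows that each tensor power of $\cO(e,s)$ is a finite direct sum of them. By Krull--Schmidt, every object of $\cB_W$ is such a sum, with unique multiplicities.

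It remains to see that they all lie in $\cB_W$. By Proposition~\ref{decomp}, if $A$ is cyclically connected and $\cO(A)\in\cB_W$, then $\cO(A\cup sA)$ and $\cO(A\cap sA)$ lie in $\cB_W$. Taking unions, starting from $\{e\}$, gives $\cO(e,s,\dots,s^j)\in\cB_W$ for all $j$. Since $d>2$, we have $\{e,s\}\cap\{s,s^2\}=\{s\}$, so $\cO(s)\in\cB_W$. Tensoring $i$ times with $\cO(s)$ now gives $\cO(s^i,\dots,s^{i+j})\in\cB_W$, by Lemma~\ref{basic}(2).
\end{proof}

\section{Generators and relations for the Grothendieck ring}

In $A_W$, write $s$ for $\langle\cO(s)\rangle$ and put $C_j:=\langle\cO(e,s,\dots,s^j)[j]\rangle$ for $0\leq j\leq d-1$, so that $C_0=1$. By Lemma~\ref{basic}(2) and Theorem~\ref{classif}, the family
\begin{equation}\label{basis}
s^iC_j\quad(0\leq i\leq d-1,\ 0\leq j\leq d-2),\qquad C_{d-1}
\end{equation}
is a $\Z[v,v^{-1}]$--basis of $A_W$.

\begin{prop}[Presentation of $A_W$]\label{pres}
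The elements $s,C_1,\dots,C_{d-1}$ and the relations \eqref{rels} present the $\Z[v,v^{-1}]$--algebra $A_W$. This algebra is commutative, and the powers of $s$ span a copy of the group algebra of $W$.
\end{prop}

\begin{proof}
Lemma~\ref{basic}(2) gives $s^d=1$, $sC_i=C_is$ and $sC_{d-1}=C_{d-1}$. Apply Proposition~\ref{decomp} to $A=\{e,\dots,s^i\}$ and shift by $[i+1]$. For $1\leq i\leq d-2$ this gives $C_1C_i=C_{i+1}+sC_{i-1}$, and for $i=d-1$ it gives $C_1C_{d-1}=(v+v^{-1})C_{d-1}$. The former relations express each $C_i$ as a polynomial in the commuting elements $s$ and $C_1$. Hence $A_W$ is commutative and all of \eqref{rels} holds.

Let $\widetilde A$ be the algebra presented by \eqref{rels}; it too is generated by $s$ and $C_1$. The span of the family \eqref{basis} in $\widetilde A$ contains $1$, and by the relations it is stable under multiplication by $s$ and by $C_1$. So this family spans $\widetilde A$. The natural map $\widetilde A\to A_W$ sends it to a basis, and is therefore an isomorphism. Finally, $s^d=1$ and the elements $1,s,\dots,s^{d-1}$ belong to the basis \eqref{basis}, which proves the last assertion.
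\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Semisimplicity over the complex numbers}

Like \cite[Section 6]{GT}, we separate the eigenvalues of $s$ and use Chebyshev polynomials. The roots of the same polynomials are used in \cite{LZ} to study Green rings of Taft algebras. Working with quotient rings instead of eigenspaces lets us avoid constructing a basis of $A_W^{\C}$ and computing determinants.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
The algebra $A_W^{\C}$ is commutative and $s^d=1$. By the Chinese remainder theorem, it is the product of the quotients $A_W^{\C}/(s-\eta)$ over the $d$-th roots of unity $\eta$. Fix $\eta$ and define $Q_j\in\C[T]$ by
$$Q_0=1,\qquad Q_1=T,\qquad Q_{j+1}=TQ_j-\eta Q_{j-1}.$$
When $s=\eta$, the third line of \eqref{rels} says exactly that $C_j=Q_j(C_1)$ for $j\leq d-1$. Eliminating $C_2,\dots,C_{d-1}$ gives
$$A_W^{\C}/(s-\eta)\cong
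\begin{cases}
\C[T]\big/\bigl((T-v-v^{-1})Q_{d-1}\bigr) & \text{if }\eta=1,\\
\C[T]/(Q_{d-1}) & \text{if }\eta\neq 1.
\end{cases}$$
Choose $\rho$ with $\rho^2=\eta$, taking $\rho=1$ if $\eta=1$. Induction on $j$ gives
$$Q_j(2\rho\cos\theta)\sin\theta=\rho^j\sin\bigl((j+1)\theta\bigr).$$
Thus $Q_{d-1}$, which has degree $d-1$, has the $d-1$ distinct roots $2\rho\cos\bigl(\frac{k\pi}{d}\bigr)$, $1\leq k\leq d-1$. For nonzero $g\in\C[T]$, the algebra $\C[T]/(g)$ is semisimple exactly when $g$ has no repeated root. So the factors with $\eta\neq1$ are always semisimple, and the factor with $\eta=1$ is semisimple exactly when $v+v^{-1}$ is none of the numbers $2\cos\bigl(\frac{k\pi}{d}\bigr)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR} I.~Brunner and D.~Roggenkamp, \textsl{B-type defects in Landau--Ginzburg models}, J. High Energy Phys. (2007), no.~8, 093.

\bibitem{DRR} A.~Davydov, A.~Ros Camacho and I.~Runkel, \textsl{$N=2$ minimal conformal field theories and matrix bifactorisations of $x^d$}, Comm. Math. Phys. {\bf 357} (2018), 597--629.

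\bibitem{GT} T.~Gobet and A.-L.~Thiel, \textsl{A Soergel-like category for complex reflection groups of rank one}, Math. Z. {\bf 295} (2020), 643--665. Our references and comparisons are to the preprint arXiv:1812.02284 (December 2018).

\bibitem{LTV} A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \textsl{On Hecke and asymptotic categories for a family of complex reflection groups}, Port. Math. {\bf 83} (2026), 35--105.

\bibitem{LZ} L.~Li and Y.~Zhang, \textsl{The Green rings of the generalized Taft Hopf algebras}, arXiv:1210.4245 (2012).

\bibitem{S} W.~Soergel, \textsl{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu {\bf 6} (2007), 501--525.

\end{thebibliography}

\end{document}
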